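\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\newtheorem{coralpha}{Corollary}
\newtheorem{conalpha}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cx}{\mathbb C}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\integ}{\mathbb Z}
\newcommand{\AJ}{\mathsf{AJ}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}

\title[Normal functions via Jacobians of curves]{A short proof that normal
functions of algebraically trivial cycles are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that the normal function of a
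fiberwise algebraically trivial cycle is a section of an abelian scheme, and
that both descend to any field of definition of the family and the cycle. We
give a short proof, based on Jacobians of curves, the comparison of \'etale with
singular cohomology, and the moduli scheme of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective family $\mathsf f:\mathsf X\to\mathsf B$ over a
complex algebraic manifold, and fix $n\ge 0$. The Griffiths intermediate
Jacobians $\mathsf J^{2n+1}(\mathsf X_b)$ of the fibers form a holomorphic family
of complex tori $\mathsf J=\mathsf J^{2n+1}(\mathsf X/\mathsf B)$ over
$\mathsf B$. A class $\mathsf Z\in\CH^{n+1}(\mathsf X)$ with homologically
trivial Gysin fibers $\mathsf Z_b$ determines, through the Abel--Jacobi map, a
holomorphic section
\[
\nu_{\mathsf Z}:\mathsf B\longrightarrow\mathsf J,\qquad
b\longmapsto \AJ(\mathsf Z_b),
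\]
its \emph{normal function}. These sections are the basic examples of admissible
normal functions. Although $\mathsf J$ is in general not algebraic, two
conjectures predict that their zeros behave algebraically.

\begin{conalpha}[Green--Griffiths]\label{CJ:GG}
The points of a complex algebraic manifold at which an admissible normal function
vanishes form an algebraic subset.
\end{conalpha}

This is now a theorem, due to Brosnan--Pearlstein \cite{BP09} and Saito
\cite{Sai08} over curves, and to Brosnan--Pearlstein \cite{BP13} and Schnell
\cite{Sch12} in general. Its arithmetic refinement appears in \cite{Cha10}.

\begin{conalpha}[Charles]\label{CJ:Ch}
If $\mathsf f$ and $\mathsf Z$ are defined over a subfield $F\subseteq\cx$, then
the zeros of $\nu_{\mathsf Z}$ form an algebraic subset defined over $F$.
\end{conalpha}

Charles \cite{Cha10} and Saito \cite{Sai13} obtained results on components of the
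zero locus that contain a rational point. When the $\mathsf Z_b$ are
algebraically trivial, Kerr and Pearlstein \cite[Thm.~88]{KP11} proved the
conjecture up to a finite extension of $F$. Achter, Casalaina-Martin and Vial
then settled that case by means of the following theorem. We write
$\mathsf J^{2n+1}_a(\mathsf X_b)$ for the Abel--Jacobi image of the group
$\operatorname{A}^{n+1}(\mathsf X_b)$ of algebraically trivial classes.

\begin{teoalpha}[{\cite[Thm.~1]{ACMVnormal}}]\label{T:main}
Let $\mathsf f:\mathsf X\to\mathsf B$ be a smooth projective surjection between
complex algebraic manifolds, possibly disconnected, and let $n\ge0$. Then
$\mathsf J$ contains a family of complex subtori
$\mathsf J_a=\mathsf J_a^{2n+1}(\mathsf X/\mathsf B)$, carrying the structure of
an abelian scheme over $\mathsf B$, whose fiber at a very general point $u$ is
$\mathsf J_a^{2n+1}(\mathsf X_u)$. Moreover, the following hold for every
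$\mathsf Z\in\CH^{n+1}(\mathsf X)$ all of whose Gysin fibers are algebraically
trivial.
\begin{enumerate}
\item The section $\nu_{\mathsf Z}$ takes its values in $\mathsf J_a$, and
$\nu_{\mathsf Z}:\mathsf B\to\mathsf J_a$ is algebraic.
\item Any subfield $F\subseteq\cx$ over which $\mathsf X$, $\mathsf B$,
$\mathsf f$ and $\mathsf Z$ are defined is also a field of definition for the
abelian scheme $\mathsf J_a\to\mathsf B$ and its section $\nu_{\mathsf Z}$.
\end{enumerate}
\end{teoalpha}

Pulling back the zero section along $\nu_{\mathsf Z}$ gives:

\begin{coralpha}[{\cite[Cor.~1]{ACMVnormal}}]
Conjecture \ref{CJ:Ch} holds for fiberwise algebraically trivial cycles.
\end{coralpha}

The purpose of this paper is to give a simpler proof of Theorem \ref{T:main}. The
original proof has four stages. It starts from the distinguished model of the
Abel--Jacobi image of a single variety over a subfield of $\cx$, and from the
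Galois equivariance of the Abel--Jacobi map (\cite{ACMVmodels}, completed in
\cite[Thm.~9.1]{ACMVfunctorial}). Next, the model and the point on it defined by
a cycle are shown to be independent of the complex embedding of the field. This
uses Bloch's map on torsion cycles and the parameterization of algebraically
trivial cycles by abelian varieties \cite{ACMVparam}. The model is then spread
out, and compared with $\mathsf J$ through a correspondence inducing a multiple of
the inclusion. Finally it is extended over $\mathsf B$ by the
N\'eron--Ogg--Shafarevich criterion and the Faltings--Chai extension theorem.
There are also Hodge-theoretic approaches to the algebraicity of admissible
sections: see the arguments of Kerr and Schnell reported in
\cite[\S1]{ACMVnormal}, and a theorem of Andr\'e discussed in \cite{Ber26}. In
general these work up to isogeny, and they do not address the field of
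definition.
\medskip

Our proof uses none of these results. It rests on two observations. The first is
that a holomorphic map between $F$-varieties is an $F$-morphism as soon as it
becomes one after precomposition with a dominant $F$-morphism (Lemma
\ref{L:alg}). We may therefore make any dominant base change, and after a
suitable one our cycle comes from a divisor on a family of curves (Lemma
\ref{L:curves}). The second concerns the resulting homomorphism from the Jacobian
of these curves to $\mathsf J$. The torsion in its kernel can be read off from the
\'etale cohomology of the generic fiber before any complex embedding is chosen, so
its image is generically an abelian scheme over $F$ (Lemma \ref{L:image}).

An image of largest dimension contains all the others, and gives $\mathsf J_a$
over an open subset of the base (Proposition \ref{P:open}). Its closure in
$\mathsf J$ is a polarized family of complex tori. The first observation, applied
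to the classifying map, makes this closure an abelian scheme over $F$
(Proposition \ref{P:extend}). Applied to $\nu_{\mathsf Z}$, it gives the theorem.
\medskip

Several ingredients have antecedents. Kerr and Pearlstein already use the kernel
of a homomorphism from the Jacobian of a curve in \cite{KP11}. The idea of
descending such a kernel by means of its torsion points is taken from
\cite[\S2.2]{ACMVmodels}; see also Step 1 of \cite[Prop.~3.1]{ACMVnormal}. Lemma
\ref{L:alg} extends the graph argument of \cite[Lem.~5.1]{ACMVnormal} from open
immersions to dominant morphisms. Choosing an image of maximal dimension is a
classical device in the theory of Abel--Jacobi maps and regular homomorphisms
(cf.\ \cite{Mur85}). Proposition \ref{P:extend}, which we prove directly, is a
form of Grothendieck's extension theorem \cite[\S4]{Gro66}. Transcendental proofs
of statements of this kind are also well established; compare
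\cite[4.4.3]{Del71} and \cite{Oh}. Our contribution is to run the argument over
arbitrary dominant base changes. This makes it unnecessary to study the action of
field automorphisms on Chow groups, or to construct cycles parameterized by
abelian varieties.

\subsection*{Notation and conventions}
Throughout, $F$ is a subfield of $\cx$, and an $F$-variety is a reduced separated
$F$-scheme of finite type. Sans serif letters denote analytifications: thus
$\mathsf Y=Y(\cx)$, which may be disconnected even if $Y$ is integral. A
holomorphic map $\mathsf Y\to\mathsf Y'$ is \emph{$F$-algebraic} if it comes from
an $F$-morphism $Y\to Y'$. To \emph{shrink} a variety is to replace it by a dense
open subscheme.

Suppose that $F$ is finitely generated over $\rat$. A point of $\mathsf Y$ is
\emph{$F$-very general} if it lies over a generic point of $Y$. For integral $Y$
these points are the $F$-embeddings $F(Y)\hookrightarrow\cx$. They survive
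shrinking, and by Baire's theorem they are dense in $\mathsf Y$ for the classical
topology. In Theorem \ref{T:main}, ``very general'' means $F$-very general for a
finitely generated field of definition $F$ of $\mathsf f$; any such field will
do.

\section{Families of complex tori and algebraic maps}

We first recall some standard facts about complex tori, and then prove the
criterion that we will use to recognize algebraic maps.

\subsection{Review of families of complex tori}\label{S:tori}
Let $\mathsf G$ be a holomorphic family of compact complex tori over a complex
manifold. Over a ball $\Delta$ in the base there is an isomorphism of bundles of
real Lie groups
\begin{equation}\label{E:triv}
\mathsf G|_\Delta\cong\Delta\times H_\real/H ,
\end{equation}
where $H$ is the first homology lattice of a fiber. Only the complex structure
$I_b$ on $H_\real$ depends on $b\in\Delta$, and it does so continuously. A
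\emph{polarization} is a locally constant integral alternating form $E$ on the
homology lattices such that $E(I_bx,y)$ is symmetric and positive definite for
all $b$.

In the trivializations \eqref{E:triv}, a homomorphism of families is given by a
constant map of lattices, so its kernel and image are constant. Hence:
\begin{itemize}
\item[(R)] \emph{Two kernels, or two images, inside the same family of tori are
equal if their fibers agree over a dense subset of the base.}
\end{itemize}
For the same reason a surjective homomorphism is a submersion, and an injective
homomorphism is a closed embedding. We call the latter simply an
\emph{embedding}.

A \emph{level-$m$ structure} on a family of relative dimension $g$ is an
isomorphism of $(\integ/m)^{2g}$ with its $m$-torsion.

\begin{teo}[Moduli of abelian varieties]\label{T:moduli}
Fix $g$, $d$, and a sufficiently large integer $m$. Abelian schemes of relative
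dimension $g$ over $F$-schemes, equipped with a polarization of degree $d^2$ and a
level-$m$ structure, have no nontrivial automorphisms and admit a quasi-projective
fine moduli scheme $M$ over $F$. The analytic space $\mathsf M$, with the
analytified universal family, is a fine moduli space for holomorphic families of
complex tori over complex manifolds with the same additional data.
\end{teo}

The first assertion is due to Mumford \cite[Thm.~7.9]{GIT}. The second is the
classical uniformization of $\mathsf M$ by Siegel space; see
\cite[App.~7A]{GIT} and \cite[Ch.~8]{BL}.

\subsection{A criterion for algebraicity}
We use two facts about analytification \cite[XII, Cor.~2.3, Prop.~3.1]{SGA1}. A
dominant morphism of $F$-varieties has dense image for the classical topology. A
morphism is \'etale, or an isomorphism, if and only if its analytification is.

\begin{lem}\label{L:alg}
Let $\pi:T\to S$ be a dominant morphism of $F$-varieties, let $Y$ be a separated
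$F$-scheme of finite type, and let $h:\mathsf S\to\mathsf Y$ be holomorphic. If
$h\circ\pi$ is $F$-algebraic, then so is $h$.
\end{lem}

\begin{proof}
Let $\Gamma\subseteq S\times_FY$ be the reduced Zariski closure of the image of
the $F$-morphism $(\pi,h\circ\pi)$. Its analytification and the graph of $h$ are
reduced closed analytic subspaces of $\mathsf S\times\mathsf Y$. The image of
$\mathsf T$ is dense in both, because $T\to\Gamma$ and $T\to S$ are dominant. So
the two subspaces coincide. The projection $\Gamma\to S$ is therefore an
isomorphism, and $h$ is induced by $S\cong\Gamma\to Y$.
\end{proof}

\section{Parameterizing cycles by curves}\label{S:curves}

From now until the proof of Theorem \ref{T:main}, the field $F$ is finitely
generated over $\rat$, the base $B$ is a smooth integral $F$-variety, and
$f:X\to B$ is smooth and projective.

A \emph{curve datum} $(T,C,\gamma)$ consists of a smooth integral $F$-variety $T$
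with a dominant morphism $\pi:T\to B$, a smooth projective family of curves
$C\to T$, and a class $\gamma\in\CH^{n+1}(C\times_BX)$. The fibers of $C\to T$ are
allowed to be disconnected. The \emph{Jacobian} of the datum is the abelian scheme
$P=\Pic^0_{C/T}$. The maps
\[
\gamma_{t*}:H^1(\mathsf C_t,\integ(1))\longrightarrow
H^{2n+1}(\mathsf X_{\pi(t)},\integ(n+1)),\qquad t\in\mathsf T,
\]
form a morphism of variations of Hodge structure. They therefore induce a
holomorphic homomorphism
$\phi_\gamma:\mathsf P\to\mathsf J_{\mathsf T}:=\mathsf J\times_{\mathsf B}\mathsf T$,
which we also view as a map to $\mathsf J$. Since Abel--Jacobi maps commute with
correspondences \cite[\S12.2]{Voi02}, we have
\begin{equation}\label{E:AJ}
\phi_\gamma([D])=\AJ(\gamma_{t*}D)
\end{equation}
for every divisor $D$ of degree zero on each component of $\mathsf C_t$.

\subsection{Lifting normal functions to Jacobians}

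\begin{lem}\label{L:curves}
Let $u\in\mathsf B$ be $F$-very general and let
$z\in\operatorname{A}^{n+1}(\mathsf X_u)$. There are a curve datum
$(T,C,\gamma)$, a section $s\in P(T)$, and a point $t\in\mathsf T$ above $u$ such
that $\AJ(z)=\phi_\gamma(s(t))$. If $z=\mathsf Z_u$ for a fiberwise algebraically
trivial class $Z\in\CH^{n+1}(X)$, one can arrange that
\begin{equation}\label{E:lift}
\nu_{\mathsf Z}\circ\pi=\phi_\gamma\circ s .
\end{equation}
\end{lem}

\begin{proof}
Algebraic equivalence is generated by smooth projective curves
\cite[Ex.~10.3.2]{Ful98}. Thus $z=\gamma_*D$, where $\gamma$ is a correspondence
from a smooth projective complex curve to $\mathsf X_u$, and $D$ is a divisor of
degree zero on each component of the curve. View $F(B)$ as a subfield of $\cx$ by
means of $u$. The curve, $\gamma$ and $D$ are defined over a subfield
$L\subseteq\cx$ that is finitely generated over $F(B)$. Spreading them out over a
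smooth integral $F$-variety $T$ with function field $L$ gives a curve datum and a
section $s=[D]$. Take for $t$ the inclusion $L\subseteq\cx$. The first assertion
is then \eqref{E:AJ}.

Suppose that $z=\mathsf Z_u$. A rational equivalence involves finitely many
subvarieties and functions, so we may choose $L$ so large that $Z_L=\gamma_*D$ in
$\CH^{n+1}(X_L)$. Base change along an arbitrary $F$-embedding
$L\hookrightarrow\cx$, followed by \eqref{E:AJ}, gives \eqref{E:lift} at every
$F$-very general point of $\mathsf T$. By continuity it holds everywhere.
\end{proof}

\subsection{The image of a Jacobian}

\begin{lem}\label{L:image}
Let $(T,C,\gamma)$ be a curve datum with Jacobian $P$. After shrinking $T$, there
are a surjective homomorphism $q:P\to Q$ of abelian schemes over $T$ and an
embedding $\iota:\mathsf Q\hookrightarrow\mathsf J_{\mathsf T}$ with
$\phi_\gamma=\iota\circ q$.
\end{lem}

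\begin{proof}
Put $L=F(T)$. Kummer theory and the action of $\gamma$ on \'etale cohomology give
a $\operatorname{Gal}(\overline L/L)$-equivariant homomorphism
\begin{equation}\label{E:tors}
P(\overline L)_{\mathrm{tors}}
=H^1(C_{\overline L},\widehat\integ(1))\otimes\rat/\integ
\xrightarrow{\ \gamma_*\ }
H^{2n+1}(X_{\overline L},\widehat\integ(n+1))\otimes\rat/\integ .
\end{equation}
Its kernel $\Lambda$ is Galois stable, so the Zariski closure of $\Lambda$ is a
closed subgroup $N\subseteq P_L$ defined over $L$. After shrinking $T$, the
quotient map $P_L\to P_L/N$ spreads out to a surjective homomorphism of abelian
schemes $q:P\to Q$.

Let $t\in\mathsf T$ be any $F$-very general point, and extend it to an embedding
$\overline L\hookrightarrow\cx$. The comparison isomorphism between \'etale and
singular cohomology respects cycle classes and the action of correspondences
(\cite[XI]{SGA4}; see also \cite[\S1]{Del82}). The torsion subgroup of a torus
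$H_\real/H$ is $H\otimes\rat/\integ$, and tensoring with $\rat/\integ$ kills the
torsion in integral cohomology. So the comparison identifies \eqref{E:tors} with
the map induced by $\phi_{\gamma,t}:\mathsf P_t\to\mathsf J_{\pi(t)}$ on torsion
points. In other words, $\Lambda$ is the torsion subgroup of
$\ker\phi_{\gamma,t}$.

Now $\ker\phi_{\gamma,t}$ is Zariski closed in $\mathsf P_t$ by Chow's theorem. It
is a compact abelian Lie group, so its torsion is dense in it. Hence it is the
Zariski closure of $\Lambda$ in $\mathsf P_t$. As Zariski closure commutes with
extension of the ground field, we get
\[
\ker\phi_{\gamma,t}=\mathsf N_t=\ker q_t .
\]
By (R), $\phi_\gamma$ and $q$ have the same kernel over all of $\mathsf T$. Thus
$\phi_\gamma=\iota\circ q$ for an injective homomorphism $\iota$, which is
holomorphic because $q$ is a surjective submersion.
\end{proof}

We call the relative dimension of $Q$ the \emph{rank} of the curve datum.

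\section{Constructing the abelian scheme over an open subset}

We now show that one curve datum, defined over an open subset of $B$ itself,
accounts for all the others.

\begin{pro}\label{P:open}
There are a dense open subset $U\subseteq B$, an abelian scheme $A_U$ over $U$,
and an embedding $\iota:\mathsf A_{\mathsf U}\hookrightarrow\mathsf J_{\mathsf U}$
with the following properties.
\begin{enumerate}
\item For some curve datum $(U,C,\gamma)$, with Jacobian $P$, there is a
surjective homomorphism $q:P\to A_U$ over $U$ such that
$\phi_\gamma=\iota\circ q$.
\item For every curve datum $(T,C',\gamma')$, with Jacobian $P'$, there is, after
shrinking $T$, an $F$-morphism $q':P'\to A_U$ such that
$\phi_{\gamma'}=\iota\circ q'$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Ranks are bounded by the dimension of the fibers of $\mathsf J$. Choose a
datum $(T_0,C_0,\gamma_0)$ of maximal rank $g$, and shrink $T_0$ as in Lemma
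\ref{L:image}. A closed point of the generic fiber of $T_0\to B$ spreads out to a
$B$-morphism $T_1\to T_0$, where $T_1$ is a finite \'etale cover of a dense open
subset $U\subseteq B$. Regard $C=C_0\times_{T_0}T_1$ as a family of curves over
$U$, and let $\gamma$ be the pullback of $\gamma_0$. Each fiber of
$\mathsf C\to\mathsf U$ is a nonempty disjoint union of fibers of
$\mathsf C_0\to\mathsf T_0$. So the rank of $(U,C,\gamma)$ is at least $g$, and
hence equal to $g$. Lemma \ref{L:image} provides $A_U$, $q$ and $\iota$ after
shrinking $U$.

(2) Shrink $T$ so that it maps to $U$, and put $A_T=A_U\times_UT$. The family
$C_T\sqcup C'$, with the correspondences $\gamma_T$ and $\gamma'$, is a curve
datum with Jacobian $P_T\times_TP'$. By Lemma \ref{L:image} we may assume that its
homomorphism to $\mathsf J_{\mathsf T}$ factors as a surjection
$r:P_T\times_TP'\to Q$ of abelian schemes followed by an embedding $j$.

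The homomorphisms $r|_{P_T}$ and $q_T$ have the same kernel, namely that of
$\phi_{\gamma_T}$. So $r|_{P_T}$ induces an injective homomorphism of abelian
schemes $A_T\to Q$. By maximality $Q$ has relative dimension at most $g$, so this
is an isomorphism. Use it to identify $Q$ with $A_T$. Then
$j\circ q_T=\phi_{\gamma_T}=\iota_{\mathsf T}\circ q_T$, whence
$j=\iota_{\mathsf T}$. We may take for $q'$ the composition of $r|_{P'}$ with the
projection $A_T\to A_U$.
\end{proof}

\section{Extending the abelian scheme and descending the normal function}

It remains to pass from $U$ to $B$, and from \eqref{E:lift} to $\nu_{\mathsf Z}$
itself. Both steps are applications of Lemma \ref{L:alg}.

\begin{pro}\label{P:extend}
Let $A_U$ be a polarized abelian scheme over a dense open subset $U\subseteq B$,
and let $\iota:\mathsf A_{\mathsf U}\hookrightarrow\mathsf J_{\mathsf U}$ be an
embedding. Then $A_U$ extends to an abelian scheme $A$ over $B$, and $\iota$
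extends to an embedding $\mathsf A\hookrightarrow\mathsf J$.
\end{pro}

\begin{proof}
\emph{Step 1: The analytic extension.}
Let $\mathsf G$ be the closure of $\iota(\mathsf A_{\mathsf U})$ in $\mathsf J$.
Trivialize $\mathsf J$ over a ball $\Delta\subseteq\mathsf B$ as in
\eqref{E:triv}. Since $\Delta\cap\mathsf U$ is connected, the image of $\iota$
over it is $(\Delta\cap\mathsf U)\times V_\real/V$ for a fixed primitive
sublattice $V\subseteq H$, and the polarization is a fixed nondegenerate form $E$
on $V$. Hence $\mathsf G|_\Delta=\Delta\times V_\real/V$. This is a real
submanifold of $\mathsf J$ whose tangent spaces are complex subspaces at a dense
set of points, and so at all points. Thus $\mathsf G$ is a holomorphic family of
complex subtori. By continuity, the form $E(I_bx,y)$ on $V_\real$ is symmetric and
positive semidefinite for all $b\in\Delta$. Being nondegenerate, it is positive
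definite. So the polarization extends to $\mathsf G$.
\smallskip

\noindent\emph{Step 2: The algebraic structure.}
Take $m$ and $M$ as in Theorem \ref{T:moduli}, for the relative dimension $g$ and
the polarization degree of $A_U$, and put $\Pi=\mathrm{GL}_{2g}(\integ/m)$. Let
$U'\to U$ be the $\Pi$-torsor of level-$m$ structures on $A_U$, and let $B'$ be
the normalization of $B$ in $U'$. The level-$m$ structures on $\mathsf G$ form an
unramified cover of $\mathsf B$ extending $\mathsf U'\to\mathsf U$. A finite
normal cover of $\mathsf B$ is determined by its restriction to $\mathsf U$
\cite[XII, Prop.~5.3]{SGA1}, so this cover is $\mathsf B'$. In particular
$B'\to B$ is an \'etale $\Pi$-torsor.

The family $\mathsf G_{\mathsf B'}$, with its tautological level structure, has a
$\Pi$-equivariant holomorphic classifying map $c:\mathsf B'\to\mathsf M$. On
$\mathsf U'$ it is induced by the classifying morphism of $A_U\times_UU'$. By
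Lemma \ref{L:alg}, applied to $U'\to B'$, the map $c$ is $F$-algebraic. Pulling
back the universal family gives a $\Pi$-equivariant polarized abelian scheme $A'$
over $B'$. A polarization provides a canonical relatively ample line bundle, so
Galois descent is effective \cite[VIII, Prop.~7.8]{SGA1}, and $A'$ descends to an
abelian scheme $A$ over $B$. Since the objects classified by $M$ have no
nontrivial automorphisms, the isomorphisms $\mathsf A'\cong\mathsf G_{\mathsf B'}$
and $A'|_{U'}\cong A_U\times_UU'$ are $\Pi$-equivariant and compatible with
$\iota$. They descend to the required isomorphisms $\mathsf A\cong\mathsf G$ and
$A|_U\cong A_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose a model $f:X\to B$ of $\mathsf f$ over a finitely generated field $F$. In
Steps 1 and 2 we treat the components of $B$ separately, and so assume $B$
integral.
\smallskip

\noindent\emph{Step 1: The abelian scheme.}
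Take $A_U$ and $(U,C,\gamma)$ from Proposition \ref{P:open}. After shrinking $U$,
a polarization of the generic fiber extends to $A_U$. Proposition \ref{P:extend}
then gives an abelian scheme $A$ over $B$, and we identify $\mathsf A$ with its
image in $\mathsf J$. It has the following property.
\begin{itemize}
\item[($*$)] \emph{For every curve datum $(T,C',\gamma')$, the map
$\phi_{\gamma'}$ takes values in $\mathsf A$, and
$\phi_{\gamma'}:\mathsf P'\to\mathsf A$ is $F$-algebraic.}
\end{itemize}
Indeed, this holds over a dense open subset of $T$ by Proposition
\ref{P:open}(2). The first assertion then holds over all of $T$ because
$\mathsf A$ is closed in $\mathsf J$, and the second by Lemma \ref{L:alg}.

Let $u\in\mathsf B$ be $F$-very general. By Proposition \ref{P:open}(1) and
\eqref{E:AJ} we have
$\mathsf A_u=\phi_\gamma(\mathsf P_u)\subseteq\mathsf J_a^{2n+1}(\mathsf X_u)$.
Lemma \ref{L:curves} and ($*$) give the opposite inclusion. Hence
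\begin{equation}\label{E:fiber}
\mathsf A_u=\mathsf J_a^{2n+1}(\mathsf X_u).
\end{equation}

\noindent\emph{Step 2: The normal functions.}
Let $Z\in\CH^{n+1}(X)$ be fiberwise algebraically trivial. By \eqref{E:lift} and
($*$), there is a dominant $F$-morphism $\pi:T\to B$ such that
$\nu_{\mathsf Z}\circ\pi$ is an $F$-algebraic map to $\mathsf A$. As
$\pi(\mathsf T)$ is dense and $\mathsf A$ is closed, $\nu_{\mathsf Z}$ takes
values in $\mathsf A$. By Lemma \ref{L:alg} it is induced by a section of $A$
over $B$.
\smallskip

\noindent\emph{Step 3: Changing the field.}
Let $F'\subseteq\cx$ be a finitely generated extension of $F$, and let $A'$ be
obtained by applying Step 1 to $f_{F'}$, with any choices. An $F'$-very general
point is $F$-very general, so $\mathsf A=\mathsf A'$ inside $\mathsf J$ by
\eqref{E:fiber} and (R). The curve data $(U,C,\gamma)$ used to construct $A$ give,
by base change, curve data over the components of $B_{F'}$. By ($*$) for $A'$, the
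composition
\[
\mathsf P\xrightarrow{\ q\ }\mathsf A\xrightarrow{\ \mathrm{id}\ }\mathsf A'
\]
is $F'$-algebraic. Since $q:P_{F'}\to A_{F'}$ is dominant, Lemma \ref{L:alg} shows
that the identity is induced by a morphism $A_{F'}\to A'$. This is an isomorphism,
because its analytification is.

Any two models of $\mathsf f$ over finitely generated fields are identified over a
common finitely generated extension. So the subfamily
$\mathsf J_a:=\mathsf A\subseteq\mathsf J$ and its structure $A_\cx$ of complex
abelian scheme do not depend on any choice. Its very general fibers are given by
\eqref{E:fiber}.

Finally, suppose that $\mathsf f$ and $\mathsf Z$ are defined over an arbitrary
subfield $F\subseteq\cx$. The given models come from a finitely generated subfield
$F_0\subseteq F$. Steps 1 and 2 over $F_0$, followed by base change to $F$, give
models over $F$ of $\mathsf J_a\to\mathsf B$ and of $\nu_{\mathsf Z}$. This proves
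(2), and the case $F=\cx$ is (1).
\end{proof}

\begin{rem}[Special fibers]
At a point $b$ that is not very general, the fiber of $\mathsf J_a$ can be
strictly smaller than $\mathsf J_a^{2n+1}(\mathsf X_b)$; see
\cite[Rem.~5.2]{ACMVnormal}. The additional cycles on such fibers never enter the
proof, because the base of a curve datum is required to dominate $B$.
\end{rem}

\end{document}
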